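# A Direct Proof of the Compact Formulation for $\ell_{2,1}$ Mixed-Norm Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jointly sparse signals are commonly estimated from multiple measurement vectors by $\ell_{2,1}$ mixed-norm minimization. Steffens, Pesavento and Pfetsch showed that this problem is equivalent to a convex problem in the row-norms alone, called SPARROW. Their proof, like the shortest alternative known to us, passes to a problem in two sets of variables and solves a weighted least-squares problem for every choice of weights. We give a proof that needs neither step. Evaluating the two objectives shows that they differ by a weighted sum of squares, and one gradient condition shows that this sum vanishes at every mixed-norm minimizer. The argument holds for arbitrary dictionaries and data, and it gives a bijection between the two sets of minimizers.

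**Index Terms:** Multiple Measurement Vectors, Joint Sparsity, Mixed-Norm Minimization, SPARROW

## I. Introduction

Recovering a row-sparse matrix from Multiple Measurement Vectors (MMVs) is a standard task in regression and array processing. A widely used estimator penalizes the least-squares fit by the sum of the row-norms [2], [3]. Its number of variables is proportional to the number of measurement vectors. The SPARse ROW-norm reconstruction (SPARROW) of Steffens, Pesavento and Pfetsch [1, Theorem 1] removes this dependence: the optimal row-norms solve a convex problem that involves the data only through the sample covariance matrix.

Equivalences of this kind also appear in multiple kernel learning [4]–[6], in covariance fitting [7] and in bilevel methods for sparse regularization [8]. They are usually proved by writing the norm as a minimum of quadratic functions and exchanging two minimizations, or by convex duality. In the derivation of the regularized FOCUSS algorithm [9], [10], it was observed that a stationary point of the mixed-norm objective satisfies a fixed-point equation weighted by its own row-norms.

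In this paper we show that this fixed-point equation and one subtraction suffice to prove the equivalence. The theorem is due to [1] and the fixed-point equation to [9], [10]. Our contribution is the shorter argument, which has two parts:

- We compute the exact difference between the SPARROW objective and the mixed-norm objective at the reconstructed signal.
- We deduce the correspondence of all minimizers by differentiating in the non-zero rows only.

Section II fixes the setting, and Section III contains the theorem and its complete proof. Section IV records the consequence for gridless estimation. Section V compares the argument with earlier ones, and Section VI concludes.

**Notation:** The $k$th column of $A$ is $a_k$. The $k$th rows of $X$ and $Z$ are the row vectors $x_k$ and $z_k$. The set of nonnegative diagonal matrices $S=\operatorname{diag}(s_1,\dots,s_K)$ is $\mathbb D_+$. For matrices or row vectors with $N$ columns we use the real inner product and the norm

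$$
\langle U,V\rangle=\frac1N\operatorname{Re}\operatorname{Tr}(U^{\mathsf H}V),\qquad \|U\|=\frac{\|U\|_{\mathsf F}}{\sqrt N}.
$$

## II. Signal Model and Mixed-Norm Minimization

Let $Y\in\mathbb C^{M\times N}$ hold $N$ snapshots from $M$ sensors, with sample covariance matrix $\hat R=YY^{\mathsf H}/N$. Given a dictionary $A\in\mathbb C^{M\times K}$, one seeks a matrix $X\in\mathbb C^{K\times N}$ with few non-zero rows such that $Y\approx AX$. For $\lambda>0$, the mixed-norm problem is

$$
\min_X\ \frac12\|AX-Y\|_{\mathsf F}^2+\lambda\sqrt N\,\|X\|_{2,1}, \tag{1}
$$

where $\|X\|_{2,1}=\sum_k\|x_k\|_2$. We make no assumptions on $A$ or $Y$.

Multiplied by $2/(\lambda N)$, the objective in (1) becomes

$$
f(X)=\frac1\lambda\|AX-Y\|^2+2\sum_{k=1}^K\|x_k\|. \tag{2}
$$

This function is continuous and tends to infinity as $\|X\|\to\infty$, so it has a minimizer.

## III. SPARROW: A Direct Proof of the Equivalence

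The following statement comprises Theorem 1 of [1] and the row-norm identity that accompanies it.

**Theorem 1.** *The problem*

$$
\min_{S\in\mathbb D_+}\ g(S),\qquad g(S)=\operatorname{Tr}\big((ASA^{\mathsf H}+\lambda I_M)^{-1}\hat R\big)+\operatorname{Tr}(S), \tag{3}
$$

*is convex, and $\min g=\min f$. The formula*

$$
X=SA^{\mathsf H}(ASA^{\mathsf H}+\lambda I_M)^{-1}Y \tag{4}
$$

*maps the minimizers of (3) bijectively onto the minimizers of (1). The inverse map is*

$$
s_k=\|x_k\|=\frac{\|x_k\|_2}{\sqrt N},\qquad k=1,\dots,K. \tag{5}
$$

The bijection specifies which minimizers are paired when they are not unique. For example, let $M=N=1$, $A=[1,\ 1]$, $Y=2$ and $\lambda=1$. Both problems are then solved by all nonnegative pairs with sum one, and (4) reads $x_k=s_k$ on this set.

*Proof of Theorem 1.* For $S\in\mathbb D_+$ put

$$
Q=ASA^{\mathsf H}+\lambda I_M\succ0,\qquad W=Q^{-1}Y,\qquad Z=A^{\mathsf H}W,
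$$

so that (4) reads $X=SZ$.

*The difference of the objectives.* The equation $Y=QW$ says that $Y=ASZ+\lambda W$. Inserting this into $f(SZ)$ and into $g(S)=\langle Y,W\rangle+\operatorname{Tr}(S)$ gives

$$
\begin{aligned}
f(SZ)&=\lambda\|W\|^2+\sum_k 2s_k\|z_k\|,\\
g(S)&=\lambda\|W\|^2+\sum_k s_k\big(\|z_k\|^2+1\big).
\end{aligned}
$$

Therefore

$$
g(S)=f(SZ)+\sum_k s_k\big(\|z_k\|-1\big)^2\ \ge\ \min f. \tag{6}
$$

The $k$th summand vanishes exactly when $s_k=\|s_kz_k\|$. Hence $g(S)=\min f$ if and only if $X=SZ$ minimizes $f$ and satisfies (5).

*Every minimizer of $f$ gives equality.* Let $X$ minimize $f$, define $S$ by (5), and put $E=(Y-AX)/\lambda$. If $x_k\neq0$, then $f$ is differentiable in that row, and its gradient $2(x_k/s_k-a_k^{\mathsf H}E)$ must vanish. Thus

$$
x_k=s_k\,a_k^{\mathsf H}E, \tag{7}
$$

and this also holds if $x_k=0$, since then $s_k=0$. So $X=SA^{\mathsf H}E$ and $Y=AX+\lambda E=QE$. It follows that $E=W$ and $X=SZ$, whence $g(S)=\min f$.

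Consequently $\min g=\min f$. By the equality criterion, (4) sends each minimizer of $g$ to a minimizer of $f$, from which (5) recovers it. By the preceding paragraph, every minimizer of $f$ is reached.

*Convexity.* Expanding $\langle V-W,Q(V-W)\rangle\ge0$, with equality at $V=W$, gives

$$
g(S)=\max_{V\in\mathbb C^{M\times N}}\ \big\{2\langle V,Y\rangle-\langle V,QV\rangle+\operatorname{Tr}(S)\big\}.
$$

Thus $g$ is a maximum of affine functions of $S$ on the convex set $\mathbb D_+$, and so it is convex. ∎

## IV. Gridless SPARROW

A further result of [1] relates SPARROW to atomic norm minimization [11], [12] by comparing two semidefinite programs. If one starts from the definition of the atomic norm, the relation follows by applying Theorem 1 to every finite grid.

Consider a uniform linear array, with $[a(\nu)]_m=\mathrm e^{-\mathrm j\pi(m-1)\nu}$. For a finite list $\boldsymbol\nu$ of frequencies in $[-1,1)$, let $A_{\boldsymbol\nu}$ have the columns $a(\nu_k)$. The atomic norm is

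$$
\|Y_0\|_{\mathcal A}=\inf_{\boldsymbol\nu,X}\big\{\|X\|_{2,1}: Y_0=A_{\boldsymbol\nu}X\big\}. \tag{8}
$$

We use the classical Vandermonde decomposition [13]: the positive semidefinite Hermitian Toeplitz matrices of order $M$ are exactly the matrices $T=A_{\boldsymbol\nu}SA_{\boldsymbol\nu}^{\mathsf H}$ with $\boldsymbol\nu$ finite and $S\in\mathbb D_+$.

**Corollary 1.** *The problems*

$$
\min_{Y_0}\ \frac1\lambda\|Y-Y_0\|^2+\frac{2}{\sqrt N}\|Y_0\|_{\mathcal A} \tag{9}
$$

*and*

$$
\min_{T\succeq0\ \mathrm{Toeplitz}}\ \operatorname{Tr}\big((T+\lambda I_M)^{-1}\hat R\big)+\frac1M\operatorname{Tr}(T) \tag{10}
$$

*have the same optimal value. For each $\boldsymbol\nu$, formulas (4) and (5) with $A=A_{\boldsymbol\nu}$ give a bijection between the matrices $S\in\mathbb D_+$ for which $ASA^{\mathsf H}$ solves (10) and the matrices $X$ for which $Y_0=AX$ solves (9) with $\|Y_0\|_{\mathcal A}=\|X\|_{2,1}$.*

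*Proof.* By (8), the value of (9) is the infimum of $f$ over all pairs $(\boldsymbol\nu,X)$. A pair attains this infimum exactly when $Y_0=A_{\boldsymbol\nu}X$ solves (9) and $\|Y_0\|_{\mathcal A}=\|X\|_{2,1}$. By the Vandermonde decomposition and $\operatorname{Tr}(T)=M\operatorname{Tr}(S)$, problem (10) is the minimization of $g$ over all pairs $(\boldsymbol\nu,S)$. For each $\boldsymbol\nu$, Theorem 1 identifies the minima and the minimizers of $f$ and $g$. The two infima therefore agree and are attained on the same lists $\boldsymbol\nu$. ∎

## V. Relation to Existing Proofs

### A. Joint Minimization

The proof in [1] factors $X=\Gamma G$ with $\Gamma$ diagonal and represents the mixed norm as a minimum over such factorizations. It then solves for $G$, applies the matrix inversion lemma, substitutes the solution and changes variables from $\Gamma$ to $S$. Convexity is established through a semidefinite program. Poon and Peyré [8, Theorem 2] use the same type of factorization and treat the inner problem by duality.

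The shortest earlier route known to us uses the quadratic variational form of the norm [5], [6]. Stoica, Zachariah and Li give a concise version for the SPICE criterion [7, Lemma 3 and the discussion following it]. In our notation, this route introduces

$$
J(X,S)=\frac1\lambda\|AX-Y\|^2+\sum_k\Big(\frac{\|x_k\|^2}{s_k}+s_k\Big).
$$

To obtain the correspondence in Theorem 1, one then has to

1. extend $J$ to zero weights, which occur at every sparse solution;
2. show for every $X$ that $\min_S J=f(X)$, with unique minimizer (5);
3. show for every $S$, including singular $S$, that $\min_X J=g(S)$, with unique minimizer (4);
4. exchange the two minimizations and compare the minimizers.

The squares in (6) are those underlying step 2, evaluated at the single point $X=SZ$. The main saving concerns step 3, which contains the matrix algebra. We never compare $g(S)$ with $J(X,S)$ for a general $X$, and we never show that (4) solves a least-squares problem. Steps 1 and 4 disappear together with $J$. In their place we use the existence of a minimizer of $f$ and the gradient condition (7).

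### B. Optimality Conditions and FOCUSS

One can also compare the two problems through duality or their full optimality conditions, as is done in multiple kernel learning [4]. For (1), these conditions consist of an equation on each non-zero row and an inequality on each zero row [2], [14, Proposition 1]. For (3), they involve the derivatives $\partial g/\partial s_k=1-\|z_k\|^2$, whose analogues appear in [7], [8].

Our proof uses only the necessity of the equation on the non-zero rows. It does not use the inequality on the zero rows, any derivative of $g$, or any sufficiency theorem, because global optimality comes from (6). In particular, convexity plays no part in the equivalence. We prove it because the theorem asserts it, by the standard argument for a pointwise maximum of affine functions [15].

The passage from (7) to (4) is the fixed-point equation of regularized FOCUSS with exponent one [9], [10]. By itself, it shows that a mixed-norm minimizer can be reconstructed from its row-norms. Identity (6) shows in addition that these row-norms minimize $g$ and that $g$ has no other minimizers. We are not aware of an earlier proof that combines these two facts.

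## VI. Conclusion

The SPARROW objective equals the normalized mixed-norm objective at the reconstructed signal plus a weighted sum of squares. This sum vanishes exactly when the weights are the normalized row-norms of that signal, and stationarity provides such weights at every mixed-norm minimizer. These two observations prove the equivalence theorem of [1] for arbitrary dictionaries and data, without an auxiliary optimization problem.
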